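\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\EP}{\mathbb E_{\mathcal P}}
\newcommand{\X}{\mathsf X^N}
\newcommand{\Sch}{\mathscr S(\R^d)}
\newcommand{\Dis}{\mathscr S'(\R^d)}
\newcommand{\dd}{\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tav}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{\bf\Large A short proof of quenched hydrodynamics\\
for the partial exclusion process in random environment}
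\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Floreani, Redig and Sau proved a quenched hydrodynamic limit in path space for the
partial exclusion process on $\Z^d$ with bounded, ergodic site capacities. We prove it
from first principles. One orthogonal projection and one energy estimate homogenize the
dual random walk, and Doob's inequality then gives convergence of the particle density
uniformly in time. The argument needs no invariance principle, Harnack inequality, heat
kernel bound, corrected density field or tightness criterion. The original statement
describes its diffusion matrix and its set of good environments through an invariance
principle; an appendix recovers both descriptions.
\end{abstract}

\section{Introduction}

In a symmetric exclusion process, the mean density evolves like the law of a single
random walk, even when the medium is disordered. A hydrodynamic limit in path space
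therefore poses two problems: to homogenize that walk, and to control the noise at all
times simultaneously. The first is usually settled by importing a substantial theorem,
the second by proving tightness and identifying limit points. For the partial exclusion
process of Floreani, Redig and Sau \cite{FRS}, we settle both by short direct estimates.

\subsection{Model}

Fix $d,\mathfrak c\in\N$. An \emph{environment} is an element $\alpha$ of
$\Omega:=\{1,\dots,\mathfrak c\}^{\Z^d}$, and $\alpha_x$ is the capacity of the site $x$.
Translations act by $(\tau_x\alpha)_y=\alpha_{x+y}$.

\begin{assumption}[Ergodicity]\label{ass}
The law $\mathcal P$ of $\alpha$ is invariant and ergodic under $\{\tau_x\}_{x\in\Z^d}$.
\end{assumption}

We write $m:=\EP[\alpha_0]$. The \emph{partial exclusion process} $\{\eta_t\}_{t\ge0}$ is
the Feller process on $\mathcal X^\alpha:=\prod_x\{0,\dots,\alpha_x\}$ whose generator
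acts on local functions by
\begin{equation}\label{eq:L}
LF(\eta)=\sum_{x}\sum_{y:|y-x|=1}\eta(x)\big(\alpha_y-\eta(y)\big)
\big(F(\eta-\delta_x+\delta_y)-F(\eta)\big);
\end{equation}
see \cite[Chapter I]{Lig} for its construction. A lone particle performs the random walk
with generator $Av(x)=\sum_{y:|y-x|=1}\alpha_y\,(v(y)-v(x))$.

\subsection{Quenched hydrodynamics and related literature}

The main theorem of \cite{FRS} says that, in almost every environment, the diffusively
rescaled density converges in path space to the solution of a heat equation. We know of
three routes to results of this kind.

The proof in \cite{FRS} starts from the quenched invariance principle of \cite{SS} and
extends it to arbitrary starting points, using the parabolic Harnack inequality and heat
kernel bounds. It then builds a mild solution, applies the tightness criteria of
\cite{Mit,RSS}, and identifies the limit points. Chiarini, Floreani and Sau \cite{CFS}
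later replaced the extension step by a brief ergodic argument. Theirs is the shortest
route we know, but it still needs the quenched invariance principle and a tightness
criterion. The third route is that of the corrected empirical measure \cite{JL,GJ,F22}.
It imports a homogenization theorem for resolvents, such as the one proved by two-scale
convergence in \cite{F23}, and again goes through tightness and limit points. The works
\cite{CFS,F22,F23} also cover degenerate environments, which we do not consider.

Our proof imports no homogenization result and extracts no subsequence. Beyond the
construction of the process, it uses the projection theorem in Hilbert space, the ergodic
theorem, Dynkin's formula and Doob's inequality. Two observations make this possible.
\begin{enumerate}
\item[(i)] It is enough to test \emph{bounded} solutions of the lattice heat equation
against smooth functions. The resulting estimate is uniform in the initial datum, so by
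duality it is already $\ell^1$-convergence of the semigroups, uniformly in time.
\item[(ii)] The noise in the mild solution is not a martingale, but it becomes one when
the terminal time is frozen. Since occupation numbers are bounded, freezing that time on a
finite grid costs only a small deterministic error.
\end{enumerate}

The ingredients are classical, and our contribution is the way (i) and (ii) combine them.
The projection goes back to Kozlov \cite{Koz} and Papanicolaou and Varadhan \cite{PV},
and on $\Z^d$ to K\"unnemann \cite{Kun}. Section \ref{sec:proofhom} is a form of Tartar's
method of oscillating test functions \cite{MT}, with correctors approximated by local
functions as in Varadhan's non-gradient method \cite[Chapter 7]{KL}. The reduction to one
particle and the variance bound behind Lemma \ref{lem:mart} are due to Nagy \cite{Nag}
and Faggionato \cite{F07,F10}; see also \cite[Lemma 4.3]{FRS}.

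\medskip
Section \ref{sec:main} states the theorem. Section \ref{sec:hom} treats the random walk
and Section \ref{sec:hdl} the particle system. Appendix \ref{app} identifies the matrix
and the environments named in \cite{FRS}.

\section{Main result and strategy of the proof}\label{sec:main}

The empirical density field acts on $G$ in the Schwartz space $\Sch$ by
\[
\X_t(G):=\frac1{N^d}\sum_{x\in\Z^d}G(x/N)\,\eta_{tN^2}(x).
\]

\begin{definition}[Consistency]\label{def:cons}
Given $\alpha$, probability measures $\{\nu_N\}_{N\in\N}$ on $\mathcal X^\alpha$ are
\emph{consistent} with a measurable profile $\bar\rho:\R^d\to[0,1]$ if, when
$\eta_0\sim\nu_N$, we have $\X_0(G)\to m\int G\bar\rho$ in probability for every
$G\in\Sch$.
\end{definition}

In \eqref{eq:Sigma} we define a symmetric, positive-definite matrix $\varSigma$ that
depends only on $\mathcal P$. Let $\{P_t\}_{t\geq0}$ be the heat semigroup generated by
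$\frac12\nabla\cdot(\varSigma\nabla)$, and set
\begin{equation}\label{eq:pi}
\rho_t:=P_t\bar\rho,\qquad \pi_t(G):=m\int_{\R^d}G\rho_t=\pi_0(P_tG).
\end{equation}
For continuous $\bar\rho$, the function $\rho$ is the unique bounded strong solution of
$\partial_t\rho=\frac12\nabla\cdot(\varSigma\nabla\rho)$ with $\rho_0=\bar\rho$.

\begin{theorem}[Quenched hydrodynamic limit]\label{thm:main}
Under Assumption \ref{ass}, there is a measurable set $\Omega_0$ with
$\mathcal P(\Omega_0)=1$ such that the following holds for all $\alpha\in\Omega_0$. Let
$\eta_0\sim\nu_N$, where $\{\nu_N\}$ is consistent with some profile $\bar\rho$. Then, for
every $T>0$ and every bounded set $B\subset\Sch$,
\begin{equation}\label{eq:main}
\sup_{t\le T}\,\sup_{G\in B}\big|\X_t(G)-\pi_t(G)\big|\longrightarrow0
\quad\text{in probability as }N\to\infty.
\end{equation}
In particular, $\X\Rightarrow\pi$ in $\mathcal D([0,T],\Dis)$.
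\end{theorem}

\begin{remark}[The formulation in \cite{FRS}]
If consistency holds on a set $\mathfrak C$ of full measure, the theorem gives the limit on
the full-measure set $\Omega_0\cap\mathfrak C$. In \cite[Theorem 2.2]{FRS}, the matrix is
specified as the limiting covariance of the walk, and the role of $\Omega_0$ is played by a
particular set $\mathfrak A\cap\mathfrak B$. Appendix \ref{app} shows that this covariance
is our $\varSigma$, and that Theorem \ref{thm:main} holds at every point of
$\mathfrak A\cap\mathfrak B$ as well. The rest of the paper does not depend on the appendix.
\end{remark}

\subsection{Notation and duality}

For a lattice function $v:\Z^d\to\R$ and $j=1,\dots,d$, put
\begin{gather*}
\av v:=N^{-d}\sum_xv(x),\qquad D_jv(x):=v(x+e_j)-v(x),\qquad D_j^*v(x):=v(x-e_j)-v(x),\\
\nabla_j:=ND_j,\qquad |\nabla v|^2:=\sum_j(\nabla_jv)^2 .
\end{gather*}
We use the following convention throughout: \emph{a function $\varphi$ on $\R^d$ is read as
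the lattice function $x\mapsto\varphi(x/N)$, and a function $f$ on $\Omega$ as the lattice
function $x\mapsto f(\tau_x\alpha)$.} Accordingly, $D_jf=f\circ\tau_{e_j}-f$ and
$D_j^*f=f\circ\tau_{-e_j}-f$. The operators $D_j$ and $D_j^*$ are adjoint both for
$\av\cdot$ and in $L^2(\mathcal P)$.

Let $a_j:=\alpha_0\alpha_{e_j}\in[1,\mathfrak c^2]$, $A_N:=N^2A$ and $S^N_t:=e^{tA_N}$. The
operator $A_N$ is bounded on every $\ell^p(\Z^d)$. If one of $u,v$ is bounded and the other
is summable, summation by parts gives
\begin{equation}\label{eq:sbp}
\av{\alpha v\,A_Nu}=-\sum_j\av{a_j\nabla_ju\,\nabla_jv}.
\end{equation}
In particular, the Markov semigroup $S^N_t$ is symmetric with respect to the weights
$\alpha$.

For $w\in\ell^1$ let $F_w(\eta):=\av{w\eta}$ and $\X_t(w):=F_w(\eta_{tN^2})$. All we need
to know about the dynamics is that
\begin{equation}\label{eq:dual}
N^2LF_w=F_{A_Nw},\qquad
N^2\big(L(F_w^2)-2F_wLF_w\big)\le N^{-d}\sum_j\av{a_j(\nabla_jw)^2}.
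\end{equation}
Indeed, \eqref{eq:L} gives $L\eta(x)=\alpha_xA(\eta/\alpha)(x)$, so the identity follows
from \eqref{eq:sbp}. For the inequality, a jump between $x$ and $y=x+e_j$ changes $F_w$ by
$\pm N^{-d-1}\nabla_jw(x)$, and such jumps have total rate
$\eta(x)(\alpha_y-\eta(y))+\eta(y)(\alpha_x-\eta(x))\le\alpha_x\alpha_y$. These
computations are first made for finitely supported $w$. They extend to $\ell^1$ because $L$
is closed, and $F_w$, $F_w^2$ and their images under $L$ depend continuously, in supremum
norm, on $w\in\ell^1$.

Decay at infinity is measured by the weight $\theta(z):=(1+|z|)^{-d-1}$, which satisfies
\begin{equation}\label{eq:theta}
\theta(z+y)\le(1+|y|)^{d+1}\theta(z),\qquad|\nabla_j\theta|\le C\theta,\qquad\av\theta\le C.
\end{equation}
Constants $C$ never depend on $N$. For $G\in\Sch$, the Fourier transform shows that
$\{P_tG\}_{t\le T}$ is bounded in $\Sch$. Hence, if $\varphi$ is $P_tG$ or one of its
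space-time derivatives, Taylor's formula gives, uniformly in $t\le T$,
\begin{equation}\label{eq:taylor}
|\varphi|\le C\theta,\qquad ND_j\varphi=\partial_j\varphi+O(\theta/N),\qquad
ND_j^*\varphi=-\partial_j\varphi+O(\theta/N).
\end{equation}

\subsection{Strategy of the proof}

By \eqref{eq:dual}, $s\mapsto\X_s(S^N_{t-s}G)$ is a martingale on $[0,t]$ with small
variance, so it is nearly constant. Section \ref{sec:hom} shows that $S^N$ may be replaced
by $P$ in this expression. For $s$ close to $t$ we then have
$\X_s(G)\approx\X_s(P_{t-s}G)\approx\X_0(P_tG)\approx\pi_t(G)$, and finitely many values
of $t$ cover $[0,T]$.

\section{Homogenization of the dual random walk}\label{sec:hom}

This section proves the following statement, with $\Omega_0$ as defined in Section
\ref{sec:matrix}.

\begin{theorem}[$\ell^1$-convergence of semigroups]\label{thm:hom}
For all $\alpha\in\Omega_0$, $G\in\Sch$ and $T>0$,
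\begin{equation}\label{eq:hom}
\varepsilon_N:=\sup_{t\le T}\av{\alpha\,|S^N_tG-P_tG|}\longrightarrow0
\quad\text{as }N\to\infty.
\end{equation}
\end{theorem}

\subsection{The diffusion matrix and the good environments}\label{sec:matrix}

Let $\mathcal L$ be the set of rational-valued functions on $\Omega$ that depend on finitely
many coordinates. It is countable and dense in $L^2(\mathcal P)$, and its elements are
bounded. Give $L^2(\mathcal P;\R^d)$ the equivalent inner product
$\sum_j\EP[a_j\xi_j\zeta_j]$. Let $\psi_i=(\psi_{ij})_j$ be the orthogonal projection of the
constant $-e_i$ onto the closure of $\{(D_jf)_j:f\in\mathcal L\}$. Define
\begin{equation}\label{eq:Sigma}
q_{ij}:=a_j(\delta_{ij}+\psi_{ij}),\qquad
\varSigma_{ij}:=\frac2m\,\EP[q_{ij}],\qquad
g_{ij}:=q_{ij}\circ\tau_{-e_j}-\tfrac12\varSigma_{ij}\,\alpha_0 .
\end{equation}
Orthogonality says that $\sum_j\EP[q_{ij}D_jf]=0$ for all $f\in\mathcal L$. That is, almost
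surely,
\begin{equation}\label{eq:div}
\sum_jD_j^*q_{ij}=0,\qquad i=1,\dots,d.
\end{equation}
Orthogonality also gives
$\EP[q_{ik}]=\sum_j\EP[a_j(\delta_{ij}+\psi_{ij})(\delta_{kj}+\psi_{kj})]$, so $\varSigma$ is
symmetric. Since $a_j\ge1$ and $\EP[\psi_{ij}]=0$, Jensen's inequality yields
$\xi\cdot\varSigma\xi\ge2|\xi|^2/m$ for $\xi\in\R^d$.

A function in $L^2(\mathcal P)$ that is orthogonal to $D_k^*f$ for all $k$ and all
$f\in\mathcal L$ is translation invariant, hence constant by ergodicity. As
$\EP[g_{ij}]=0$, the function $g_{ij}$ is therefore a limit of sums of such $D_k^*f$. So for
each $\delta>0$ there are $f_i,f_{ijk}\in\mathcal L$ for which all the \emph{remainders}
\begin{equation}\label{eq:rem}
\psi_{ij}-D_jf_i,\qquad g_{ij}-\sum_kD_k^*f_{ijk}
\end{equation}
have $L^2(\mathcal P)$-norm at most $\delta$.

Next, for each $h\in L^2(\mathcal P)$ we have, almost surely,
\begin{equation}\label{eq:erg}
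\av{\theta h^2}=\int_0^\infty\frac{d+1}{(1+r)^{d+2}}\,
\frac1{N^d}\sum_{|x|\le rN}h(\tau_x\alpha)^2\,\dd r\ \longrightarrow\
\EP[h^2]\int_{\R^d}\theta .
\end{equation}
Indeed, by the pointwise ergodic theorem \cite[Chapter 6]{Kre}, the averages of $h^2$ over
growing centered balls converge almost surely to $\EP[h^2]$. In particular the normalized
sum in \eqref{eq:erg} is at most $C(\alpha,h)(1+r)^d$, and dominated convergence applies.

Let $\Omega_0$ be the set of $\alpha$ for which \eqref{eq:div} holds at every $\tau_x\alpha$,
and \eqref{eq:erg} holds for every $h$ of the form \eqref{eq:rem}, with arbitrary
$f_i,f_{ijk}\in\mathcal L$. These are countably many conditions, so $\Omega_0$ is measurable
and $\mathcal P(\Omega_0)=1$.

\subsection{An energy estimate}

Our only a priori bound is the following Caccioppoli inequality.

\begin{lemma}\label{lem:energy}
Let $|u_0|\le1$ and $u_s:=S^N_su_0$. Then
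$\int_0^T\av{\theta|\nabla u_s|^2}\,\dd s\le C(d,\mathfrak c,T)$.
\end{lemma}

\begin{proof}
We have $|u_s|\le1$ and $\nabla_j(\theta u)=\theta\nabla_ju+u(\cdot+e_j)\nabla_j\theta$. By
\eqref{eq:sbp} and \eqref{eq:theta},
\[
\frac12\frac{\dd}{\dd s}\av{\alpha\theta u^2}
=-\sum_j\av{a_j\nabla_ju\,\nabla_j(\theta u)}
\le-\av{\theta|\nabla u|^2}+C\av{\theta|\nabla u|}
\le-\tfrac12\av{\theta|\nabla u|^2}+C .
\]
Integrate over $[0,T]$ and use $0\le\av{\alpha\theta u^2}\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hom}}\label{sec:proofhom}

Fix $\alpha\in\Omega_0$, $G$ and $T$. All estimates below are uniform in $t\in[0,T]$. Put
\[
u_0:=\operatorname{sign}(S^N_tG-P_tG),\qquad u_s:=S^N_su_0,\qquad H_s:=P_{t-s}G,\qquad
\tav v:=\int_0^t\av{v_s}\,\dd s .
\]
By \eqref{eq:sbp}, every $V\in C^1([0,t];\ell^1)$ satisfies
\begin{equation}\label{eq:weak}
\av{\alpha u_tV_t}-\av{\alpha u_0V_0}
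=\tav{\alpha u\,\partial_sV}-\sum_j\tav{a_j\nabla_ju\,\nabla_jV}.
\end{equation}
By Lemma \ref{lem:energy} and the Cauchy--Schwarz inequality, every lattice function $h$
satisfies
\begin{equation}\label{eq:CS}
\tav{\theta\,|h|\,(1+|\nabla u|)}\le C\av{\theta h^2}^{1/2}.
\end{equation}
In particular, taking $h=1$, a pointwise error $O(\theta(1+|\nabla u|)/N)$ contributes
$O(1/N)$ to $\tav\cdot$.

\medskip\noindent
\emph{Step 1: a formula for the error.} Take $V=H$ in \eqref{eq:weak}. By the symmetry of
$S^N_t$, the left-hand side is $\Delta_N(t):=\av{\alpha|S^N_tG-P_tG|}$. On the right-hand
side, \eqref{eq:taylor} and \eqref{eq:Sigma} give
$a_j\nabla_jH=\sum_i(q_{ij}-a_j\psi_{ij})\partial_iH+O(\theta/N)$. Thus
\[
\Delta_N(t)=\sum_{i,j}\Big(\tav{a_j\psi_{ij}\,\partial_iH\,\nabla_ju}
-\tav{q_{ij}\,\partial_iH\,\nabla_ju}
-\tfrac12\varSigma_{ij}\tav{\alpha u\,\partial_i\partial_jH}\Big)+O(1/N).
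\]
We sum the middle term by parts. The product rule
$D_j^*(q\varphi)=\varphi D_j^*q+(q\circ\tau_{-e_j})D_j^*\varphi$, together with
\eqref{eq:div} and \eqref{eq:taylor}, gives
\begin{align*}
-\sum_j\tav{q_{ij}\,\partial_iH\,\nabla_ju}
&=-\sum_j\tav{(q_{ij}\circ\tau_{-e_j})\,u\,ND_j^*\partial_iH}\\
&=\sum_j\tav{(q_{ij}\circ\tau_{-e_j})\,u\,\partial_i\partial_jH}+O(1/N).
\end{align*}
Here the sums converge absolutely, and the error is $O(1/N)$, because
$\av{\theta\,|q_{ij}\circ\tau_{-e_j}|}$ stays bounded by \eqref{eq:erg} for $h=g_{ij}$. By
the definition of $g_{ij}$, we conclude that
\begin{equation}\label{eq:error}
\Delta_N(t)=\sum_{i,j}\tav{a_j\psi_{ij}\,\partial_iH\,\nabla_ju}
+\sum_{i,j}\tav{g_{ij}\,\partial_i\partial_jH\,u}+O(1/N).
\end{equation}

\medskip\noindent
\emph{Step 2: differences of local functions do not contribute.} Let $f\in\mathcal L$, and
let $\varphi$ be a spatial derivative of $H$. We claim that, with constants depending on $f$,
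\begin{equation}\label{eq:null}
\sum_j\tav{a_j(D_jf)\,\varphi\,\nabla_ju}=O(1/N),\qquad
\tav{(D_k^*f)\,\varphi\,u}=O(1/N).
\end{equation}
For the first bound, take $V=f\varphi/N$ in \eqref{eq:weak}. Both $V$ and $\partial_sV$ are
$O(\theta/N)$, while $\nabla_jV=(D_jf)\varphi+O(\theta/N)$. For the second bound, write
$\av{(D_k^*f)\varphi u}=N^{-1}\av{f\,\nabla_k(\varphi u)}$ and note that
$|\nabla_k(\varphi u)|\le C\theta(1+|\nabla u|)$.

\medskip\noindent
\emph{Step 3: conclusion.} Given $\delta>0$, choose $f_i$ and $f_{ijk}$ so that the
remainders \eqref{eq:rem} have norm at most $\delta$. By \eqref{eq:null}, replacing
$\psi_{ij}$ and $g_{ij}$ in \eqref{eq:error} by these remainders costs $O(1/N)$. After this
replacement, \eqref{eq:CS} bounds each term by $C\av{\theta h^2}^{1/2}$, where $h$ is the
corresponding remainder and $C$ does not depend on $\delta$. By \eqref{eq:erg},
$\limsup_N\sup_{t\le T}\Delta_N(t)\le C\delta$. Let $\delta\to0$. \qed

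\section{Proof of the hydrodynamic limit}\label{sec:hdl}

In this section $\alpha$ is any environment for which \eqref{eq:hom} holds for all $G$ and
$T$, and $\E$ denotes expectation for the process started from $\nu_N$.

\subsection{A maximal inequality}

\begin{lemma}\label{lem:mart}
For $G\in\Sch$ and $0\le s\le t$, let $M^t_s:=\X_s(S^N_{t-s}G)$. Then
\[
\E\Big[\sup_{s\le t}|M^t_s-M^t_0|^2\Big]\le2N^{-d}\av{\alpha G^2}\le CN^{-d}.
\]
\end{lemma}

\begin{proof}
The curve $w_s:=S^N_{t-s}G$ is $C^1$ in $\ell^1$, with $\partial_sw=-A_Nw$. By
\eqref{eq:dual} and \eqref{eq:sbp},
\[
(\partial_s+N^2L)F_{w_s}=0,\qquad
(\partial_s+N^2L)F_{w_s}^2\le N^{-d}\sum_j\av{a_j(\nabla_jw_s)^2}
=\frac1{2N^d}\frac{\dd}{\dd s}\av{\alpha w_s^2}.
\]
By Dynkin's formula, $M^t$ is a martingale on $[0,t]$, and
$\E[(M^t_t)^2]-\E[(M^t_0)^2]\le\frac12N^{-d}\av{\alpha G^2}$. Now apply Doob's $L^2$
inequality to $M^t-M^t_0$.
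\end{proof}

\subsection{Convergence in path space}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $G\in\Sch$ and $n\in\N$, and let $I_n:=\{T/n,2T/n,\dots,T\}$. Given $s\le T$, choose
$t\in I_n$ with $0\le t-s\le T/n$. By \eqref{eq:pi},
\begin{align*}
\X_s(G)-\pi_s(G)={}&\X_s(G-S^N_{t-s}G)+\X_0(S^N_tG-P_tG)+\pi_0(P_tG-P_sG)\\
&+(M^t_s-M^t_0)+(\X_0-\pi_0)(P_tG).
\end{align*}
We have $|\X_s(w)|\le\av{\alpha|w|}$ for every $w\in\ell^1$, and
$|P_rG-P_{r'}G|\le C|r-r'|\theta$ for $r,r'\le T$ by \eqref{eq:taylor}. So the first three
terms are bounded deterministically, and
\[
\sup_{s\le T}|\X_s(G)-\pi_s(G)|\le\frac Cn+2\varepsilon_N
+\max_{t\in I_n}\Big(\sup_{s\le t}|M^t_s-M^t_0|+|(\X_0-\pi_0)(P_tG)|\Big),
\]
with $C$ independent of $n$. As $N\to\infty$, we have $\varepsilon_N\to0$ by \eqref{eq:hom}.
The maximum tends to $0$ in probability, by Lemma \ref{lem:mart} and by consistency applied
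to $P_tG\in\Sch$. Since $n$ is arbitrary, \eqref{eq:main} holds for $B=\{G\}$, and hence for
finite $B$.

If $B\subset\Sch$ is bounded, the functions $G/\theta$, $G\in B$, are uniformly bounded,
equicontinuous and uniformly small at infinity. They therefore have a finite $\delta$-net in
supremum norm for every $\delta>0$. As $|\X_t(G)|+|\pi_t(G)|\le C\|G/\theta\|_\infty$ for all
$G$, we obtain \eqref{eq:main} for $B$.

Finally, the seminorms $p_B(\ell)=\sup_{G\in B}|\ell(G)|$ define the strong topology of
$\Dis$. The associated Skorokhod pseudometrics define the topology of
$\mathcal D([0,T],\Dis)$ \cite{Mit}, and each is dominated by the corresponding uniform
distance. By \eqref{eq:main}, $\X$ lies in any given neighborhood of the deterministic path
$\pi$ with probability tending to one. Hence $\X\Rightarrow\pi$.
\end{proof}

\appendix
\section{The matrix and the environments of the original statement}\label{app}

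Let $\mathfrak A$ be the set of $\alpha$ such that $\av{\alpha\varphi}\to m\int\varphi$ for
all $\varphi\in C_c(\R^d)$.\footnote{This is the property by which $\mathfrak A$ is
introduced in \cite[Appendix B.1]{FRS}. The version in \cite[Lemma 2.5]{FRS} asks for
uniformity over dominated equicontinuous families, so it defines a subset. The two agree, by
a finite-net argument, if the dominating function is taken radially decreasing. Some such
condition is needed there for the lattice sums to converge.} It has full measure by the
ergodic theorem. By truncation, the convergence extends to continuous $\varphi$ with
$|\varphi|\le C\theta$.

Let $Y$ be the walk with generator $A$ started at the origin, and let $Y^N_t:=Y_{tN^2}/N$.
This is the walk among the ergodic, uniformly elliptic conductances $\alpha_x\alpha_y$, with
speed measure $\alpha$. The classical quenched invariance principle provides a deterministic,
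non-degenerate matrix $\varSigma'$ such that, for almost every $\alpha$, the process $Y^N$
converges in law in Skorokhod space to a Brownian motion $W$ with covariance $\varSigma'$. See
\cite[Theorem 1.1 and Remark 1.3]{SS}, and \cite[Remark 1.5]{ADS} for the change of speed
measure. In \cite{FRS}, the diffusion matrix is \emph{defined} as $\varSigma'$, and
$\mathfrak B$ as the set of $\alpha$ for which this convergence holds. Let $P'_t$ be the
semigroup of $W$.

\begin{proposition}\label{prop:app}
We have $\varSigma'=\varSigma$, and \eqref{eq:hom} holds for every
$\alpha\in\mathfrak A\cap\mathfrak B$. By Section \ref{sec:hdl}, so does the conclusion of
Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
Fix $\alpha\in\mathfrak A\cap\mathfrak B$. We first prove \eqref{eq:hom} with $P'$ in place
of $P$. Splitting the test function into its positive and negative parts, we may assume that
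$G$ is continuous, $0\le G\le C\theta$ and $|\nabla_jG|\le C\theta$. Suppose that $t_N\to t$
in $[0,T]$ along a subsequence, and put $w_N:=S^N_{t_N}G$. It suffices to show that
$\av{\alpha|P'_{t_N}G-w_N|}\to0$ along a further subsequence. We identify a lattice function
$v$ with the step function $z\mapsto v(\lfloor Nz\rfloor)$ on $\R^d$.

By the spectral theorem, $\av{\alpha v^2}$ and $\sum_j\av{a_j(\nabla_jv)^2}$ do not increase
under $S^N_t$. Hence $\|w_N\|_{L^2}\le C$ and $\|w_N(\cdot+y)-w_N\|_{L^2}\le C(|y|+1/N)$. By
the Kolmogorov--Riesz theorem, $w_N$ converges to some $w$ in $L^2_{\rm loc}$ along a further
subsequence.

To identify $w$, let $h_s(x):=N^d\,\mathbb P(Y_{sN^2}=x)/\alpha_x$. Then $\partial_sh=A_Nh$
and $\av{\alpha h_s}=1$. Nash's inequality on $\Z^d$ \cite[(1.8)]{SZ} reads
$\av{v^2}^{1+2/d}\le C\av{|\nabla v|^2}\av{|v|}^{4/d}$. With \eqref{eq:sbp}, it shows that
$b(s):=\av{\alpha h_s^2}$ satisfies $b'\le-b^{1+2/d}/C$, so $b(1)\le C$. Thus $\alpha h_1$ is
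bounded in $L^2$. Since $\alpha\in\mathfrak B$, it converges weakly in $L^2$ to the density
$k>0$ of $W_1$. For $\varphi\in C_c(\R^d)$, the Markov property now gives
\[
\int k\varphi w=\lim_N\av{\alpha h_1\varphi w_N}
=\lim_N\E\big[\varphi(Y^N_1)\,G(Y^N_{1+t_N})\big]
=\E\big[\varphi(W_1)\,G(W_{1+t})\big]=\int k\varphi\,P'_tG .
\]
Therefore $w=P'_tG$.

We finish with Scheff\'e's argument, as in \cite{RSS,FRS}. Let $z_N:=P'_{t_N}G-w_N$. We have
$P'_{t_N}G\to P'_tG$ uniformly, so $z_N\to0$ in $L^2_{\rm loc}$. Also
$z_N^+\le P'_{t_N}G\le C\theta$ by \eqref{eq:theta}. Hence $\av{\alpha z_N^+}\to0$. By
conservation of mass, and because $\alpha\in\mathfrak A$,
\[
\av{\alpha z_N}=\av{\alpha P'_{t_N}G}-\av{\alpha G}\longrightarrow m\int P'_tG-m\int G=0 .
\]
So $\av{\alpha|z_N|}=2\av{\alpha z_N^+}-\av{\alpha z_N}\to0$, as required.

Finally, pick $\alpha$ in the full-measure set $\Omega_0\cap\mathfrak A\cap\mathfrak B$. For
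it, \eqref{eq:hom} holds with both $P$ and $P'$. Hence $P_1G=P'_1G$ for all $G\in\Sch$, and
$\varSigma=\varSigma'$.
\end{proof}

\end{document}
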